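# Group Activity Selection in Optimal Single-Exponential Time

Claude

*Autonomous unpublished manuscript*

## Abstract

In the Group Activity Selection Problem (GASP), agents care about both their activity and its number of participants, and the goal is a Nash stable assignment. Ganian, Ordyniak and Rahul solved the approval variant sGASP with $t$ agent types and $a$ activities in time $O^*(2^{t(a+1)})$. We solve it in time $O^*(3^t2^a)$ and polynomial space. More generally, we solve GASP in time $O^*((2\ell+1)^t(m+1)^\alpha)$, where agents distinguish at most $\ell$ levels of acceptable outcomes and there are $\alpha$ activity types with at most $m$ copies each.

We then prove that each of the two exponents is optimal up to a constant factor, even allowing arbitrary dependence on the remaining parameters, if and only if FPT ≠ W[1]. No form of the Exponential Time Hypothesis is used. We also answer a question of Ganian, Ordyniak and Rahul on activity types: sGASP is fixed-parameter tractable in $t$ for each fixed $\alpha$, but W[1]-complete parameterized by $t+\alpha$.

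## 1 Introduction

An instance of GASP [3] consists of agents and activities. Each agent ranks all pairs (activity, number of participants), together with the option of staying idle. The question is whether there is an assignment from which no agent wants to move. In sGASP, an agent only approves or rejects each pair. Agents with the same preferences have the same *agent type*, and activities that no agent distinguishes have the same *activity type*.

**Related Work.** Both problems are NP-complete, even with a constant number of activity types [3], and W[1]-hard parameterized by the number $a$ of activities [4, 8]. Ganian, Ordyniak and Rahul [6] studied the number $t$ of agent types. They showed that both problems are W[1]-hard and in XP parameterized by $t$, and that GASP remains W[1]-hard parameterized by $t+a$.

Their central positive result solves sGASP in time $O^*(2^{t(a+1)})$, and we know of no later improvement. The algorithm enumerates forests on the agent types and activities. A more careful count of these forests gives $2^{O(t\log (a+1)+a\log (t+1))}$, which is still not single-exponential. They also asked what happens when activity types are counted in place of activities.

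Optimality of running times has usually been derived from the Exponential Time Hypothesis, which recent preprints refute (see [13] and the account in [9]). Several papers [10, 11, 14] instead derive such bounds for other problems from FPT ≠ W[1], by encoding a $k$-clique in $f(k)\log N$ bits. This device goes back to [1], and we use it too.

**Our Results.** Let $\ell$ be the largest number of indifference classes of acceptable pairs in a preference list, so that $\ell\le1$ in sGASP. Let there be $\alpha$ activity types, with $m_1,\dots,m_\alpha\le m$ copies.

- **Result 1. GASP can be solved in time $O^*\big((2\ell+1)^t\prod_j(m_j+1)\big)$ and polynomial space. In particular, sGASP can be solved in time $O^*(3^t2^a)$.**

This replaces the product $ta$ in the exponent by a sum, and it extends fixed-parameter tractability from approval to ranked preferences with few levels. From [6] we take acyclic solutions (see also [7]) and the idea of guessing how well the worst-off agent of each type does (see also [5]). We show that after this guess, stability is a local property of the solution forest. We can therefore count forests in which labels may repeat and remove the repetitions by inclusion–exclusion, in the manner of Nederlof's branching walks [12].

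- **Result 2. Unless FPT = W[1], the factor $(2\ell+1)^t$ cannot be improved to $f(a)(\ell+1)^{o(t)}$, even with one activity type.**
- **Result 3. Unless FPT = W[1], the factor $\prod_j(m_j+1)$ cannot be improved to $f(t)(m+1)^{o(\alpha)}$, even for sGASP.**

These bounds hold whether $\ell$ and $m$ are constant or grow, for example polynomially or exponentially, with $t$ and $\alpha$. In particular, sGASP has no $O^*(2^{o(t+a)})$ algorithm unless FPT = W[1]. Extreme cases of the two reductions strengthen the W[1]-hardness results of [6] for sGASP and GASP.

- **Result 4. If FPT = W[1], then both improvements are possible.**

So the hypothesis in Results 2 and 3 cannot be weakened. The table summarizes the consequences.

| Problem | Parameter | From [6] | This paper |
|---|---|---|---|
| sGASP | $t+a$ | $O^*(2^{t(a+1)})$ | $O^*(3^t2^a)$ |
| GASP | $t+a+\ell$ | XP | $O^*((2\ell+1)^t2^a)$ |
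| sGASP | $t$, with $\alpha$ fixed | XP | FPT |
| sGASP | $t+\alpha$ | XP | W[1]-complete |
| GASP | $t+a$ | W[1]-hard, XP | W[1]-complete, even for $\alpha=1$ |

**Organization of the Paper.** Section 2 fixes notation and Section 3 collects four tools. Sections 4 to 7 prove Results 1 to 4, in that order.

## 2 Preliminaries

We write $[i]=\{1,\dots,i\}$. The indicator of a condition is $\mathbf 1(\cdot)$, and $\langle X^i\rangle P$ is the coefficient of $X^i$ in $P$. The notation $O^*$ hides factors polynomial in the input size $|I|$. All algorithms are deterministic.

### 2.1 Parameterized Complexity

We follow [2]. The letter $f$ denotes a computable function, which we may take to be nondecreasing.

As usual, $o(x)$ stands for $x/\omega(x)$, where $\omega:\mathbb N\to\mathbb N$ is computable, nondecreasing and unbounded. It does not matter whether $x$ is a parameter or an upper bound on it: for $x'\le x$ we have $x'/\omega(x')\le x/\min\{\lfloor\sqrt x\rfloor,\omega(\lfloor\sqrt x\rfloor)\}$. Such upper bounds are given in unary with the input.

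A function $h:\mathbb N\to\{2,3,\dots\}$ is *moderate* if it is nondecreasing, $h(x)$ is computable in time polynomial in $x$, and $h(x+1)\le h(x)^\eta$ for some integer constant $\eta$. Examples are $2$, $x+1$ and $2^x$.

In PARTITIONED CLIQUE we are given a graph $G$ with parts $V_1,\dots,V_k$ of equal size $N$, and ask for a clique with one vertex in each part. The problem is W[1]-complete parameterized by $k$ [2]. We assume $k\ge3$ and $N\ge2$, and number the vertices of each part $0,\dots,N-1$.

### 2.2 Group Activity Selection

There are $n$ agents, a set $T$ of $t$ agent types, and $n_\tau\ge1$ agents of type $\tau$. There is a set $A$ of $a$ activities, and $\bot$ denotes staying idle.

We encode the preferences of $\tau$ by an explicitly given *rank function* $r_\tau:A\times[n]\to\mathbb Z$. Higher ranks are better, and staying idle has rank $0$. We put $r_\tau(b,n+1)=-1$. A pair is *accepted* if its rank is nonnegative. Let $L_\tau$ be the set of nonnegative values of $r_\tau$, and let $\ell=\max_\tau|L_\tau|$. The problem sGASP is the case in which every rank is $1$ (approved) or $-1$.

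The activities are partitioned into types $1,\dots,\alpha$ of sizes $m_1,\dots,m_\alpha$, and $m=\max_j m_j$. All activities $b$ of type $j$ have the same ranks $r_\tau(b,s)$, which we also write $r_\tau(j,s)$. Nothing below requires this partition to be the coarsest possible. Note that $\prod_j(m_j+1)\le\min\{2^a,(m+1)^\alpha\}$.

An *assignment* is a nonnegative integer matrix $(\pi_{\tau b})$, indexed by $\tau\in T$ and $b\in A\cup\{\bot\}$, with row sums $n_\tau$. The *size* of $b\in A$ is $s_b=\sum_\tau\pi_{\tau b}$. The assignment is *stable* if:

- **(S1)** whenever $\pi_{\tau b}>0$ and $b\in A$, we have $r_\tau(b,s_b)\ge0$ and $r_\tau(b,s_b)\ge r_\tau(c,s_c+1)$ for all $c\in A\setminus\{b\}$;
- **(S2)** whenever $\pi_{\tau\bot}>0$, we have $r_\tau(c,s_c+1)\le0$ for all $c\in A$.

The task is to decide whether a stable assignment exists.

## 3 Machinery

### 3.1 Acyclic Assignments

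The *support* of $\pi$ is the bipartite graph between $T$ and $A\cup\{\bot\}$ whose edges are the positive entries of $\pi$. We call $\pi$ *acyclic* if its support is a forest. The next lemma is the compression argument of [6], with $\bot$ included as a vertex.

**Lemma 1.** *For every stable assignment there is an acyclic stable assignment with the same sizes.*

*Proof.* Suppose the support contains a cycle. Alternately increase and decrease the entries along it by the same amount, until one entry becomes zero. Row and column sums are unchanged, and the support loses an edge and gains none. Hence (S1) and (S2) still hold. Repeat until no cycle remains. ∎

### 3.2 Extracting a Coefficient

The following form of inclusion–exclusion is standard.

**Lemma 2.** *Let $\mu\in\mathbb N^p$, and let $P(z_1,\dots,z_p)$ be homogeneous of degree $\sum_i\mu_i$. Then*
$$\sum_{0\le u\le\mu}P(u)\prod_i(-1)^{\mu_i-u_i}\binom{\mu_i}{u_i}=\Big(\prod_i\mu_i!\Big)\,\langle z^\mu\rangle P .$$

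*Proof.* For a monomial $z^\nu$, the sum factors over $i$. The $i$-th factor is the $\mu_i$-th finite difference of $z_i^{\nu_i}$ at $0$. It equals $0$ if $\nu_i<\mu_i$, and $\mu_i!$ if $\nu_i=\mu_i$. By homogeneity, every $\nu\ne\mu$ has a coordinate with $\nu_i<\mu_i$. ∎

### 3.3 Guards

This gadget is from [6]. To *guard* a set $A_0\subseteq A$, add two agents $g_1,g_2$. Agent $g_i$ gives rank $1$ to $(b,i)$ for each $b\in A_0$, and rank $-1$ to all other pairs.

**Lemma 3.** *Suppose no other agent accepts size $1$ or $2$ at an activity of $A_0$. Then in every stable assignment both guards are idle and all activities of $A_0$ have size at least $3$. Conversely, when these sizes are at least $3$, idle guards do not want to move.*

*Proof.* No activity of $A_0$ has size $2$, because only one agent accepts that size. So $g_2$ is idle, and (S2) excludes size $1$. Then $g_1$ is idle, and (S2) excludes size $0$. The converse is immediate. ∎

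### 3.4 Short Encodings of Cliques

Both of our reductions write vertices in a base $q$ that we are free to choose. The next lemma turns this freedom into a family of lower bounds.

**Lemma 4.** *Let $\Pi$ be a problem with parameters $p_0,p_1,p_2$. Suppose that, given an instance of PARTITIONED CLIQUE and $q\in\{2,\dots,N\}$, one can construct in polynomial time an equivalent instance of $\Pi$ with*
$$p_0\le4k^2,\qquad p_1\le4k^2\lceil\log_qN\rceil,\qquad p_2<q .$$
*Let $h$ be moderate. If instances of $\Pi$ with $p_1\le x$ and $p_2<h(x)$ can be solved in time $O^*(f(p_0)h(x)^{o(x)})$, then FPT = W[1]. For $h\equiv2$, the construction is needed only for $q=2$.*

*Proof.* Put $g=4k^2$. Find the least $e\ge1$ with $h(ge)^e\ge N$. This takes polynomial time because $e\le\lceil\log_2N\rceil$. Set $x=ge$ and $q=\min\{h(x),N\}$. Then $q^e\ge N$, so the constructed instance has $p_1\le x$ and $p_2<h(x)$. We solve it in time $O^*(f(g)h(x)^{x/\omega(x)})$.

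If $e=1$, then $x$ depends only on $k$. If $e\ge2$, then $h(x-g)^{e-1}<N$ and $h(x)\le h(x-g)^{\eta^g}$. Since $e\le2(e-1)$, this gives $h(x)^x\le N^\kappa$ with $\kappa=2g\eta^g$. Now either $\omega(x)\ge\kappa$, in which case $h(x)^{x/\omega(x)}\le N$, or $x$ is bounded by a computable function of $k$. In all cases we obtain a fixed-parameter algorithm for PARTITIONED CLIQUE. ∎

## 4 Result 1: A Single-Exponential Algorithm

**Theorem 5.** *GASP can be solved in polynomial space and time*
$$O^*\Big(\prod_{\tau\in T}(2|L_\tau|+1)\prod_{j=1}^\alpha(m_j+1)\Big).$$

We first describe stable assignments by forests that obey local rules (Lemma 6). We then show how to count such forests when labels may repeat (Lemma 7).

A *profile* is a pair $(Q,\lambda)$ with $Q\subseteq T$, where $\lambda_\tau\in L_\tau$ for $\tau\in Q$ and $\lambda_\tau=0$ for $\tau\notin Q$. Informally, $Q$ consists of the types with no idle agent, and $\lambda_\tau$ is the rank obtained by the worst-off agent of type $\tau$. For $j\in[\alpha]$ and $0\le s\le n$, let
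$$K(j,s)=\{\tau\in T: r_\tau(j,s+1)>\lambda_\tau\}.$$
These are the types that may be tempted to join an activity of type $j$ and size $s$.

A *plan* for the profile is a rooted forest with *agent nodes*, labelled by types $\tau\in T$, and *activity nodes*, labelled by pairs $(j,s)$ as above. Each edge joins nodes of different kinds and has a positive integer weight. We require:

- **(P1)** The weights at an activity node $(j,s)$ sum to $s$. The weights at an agent node $\tau$ sum to $n_\tau$ if $\tau\in Q$, and to at most $n_\tau$ otherwise.
- **(P2)** At an activity node $(j,s)$, we have $K(j,s)\subseteq Q$. The neighbours of the node have distinct labels, and these include every type in $K(j,s)$.
- **(P3)** At an agent node $\tau$, each neighbour $(j,s)$ satisfies $r_\tau(j,s)\ge\lambda_\tau$. It also satisfies $r_\tau(j,s)\ge r_\tau(j',s'+1)$ for every other neighbour, with label $(j',s')$.
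- **(P4)** Each root is an agent node or an isolated activity node, and the agent roots have distinct labels. Each $\tau\notin Q$ labels exactly one node, and that node is a root.

For counting purposes, a plan includes a linear order on the children of each agent node and one on the isolated activity nodes. A plan is *exact* if each $\tau\in Q$ labels exactly one node and each $j$ occurs in the labels of exactly $m_j$ nodes.

**Lemma 6.** *A stable assignment exists if and only if some profile has an exact plan.*

*Proof.* For the forward direction, let $\pi$ be stable and acyclic (Lemma 1). Put $Q=\{\tau:\pi_{\tau\bot}=0\}$. For $\tau\in Q$ put $\lambda_\tau=\min\{r_\tau(b,s_b):\pi_{\tau b}>0\}$, which lies in $L_\tau$ by (S1).

Delete $\bot$ from the support. Each component contains at most one type outside $Q$, since two would close a cycle through $\bot$. Root the component at that type if there is one, and otherwise at any agent type. A component with no agent type is a single empty activity. Label each activity by its type and size, and use the entries of $\pi$ as weights.

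Conditions (P1) and (P4) and exactness are immediate, and (P3) follows from (S1) and the choice of $\lambda$. For (P2), suppose $r_\tau(c,s_c+1)>\lambda_\tau$. Then $\tau\in Q$ by (S2). Let $b$ attain the minimum defining $\lambda_\tau$. By (S1) we must have $b=c$, so $\tau$ is a neighbour of $c$.

For the reverse direction, take an exact plan and identify its nodes with the agent types and the activities. Assign agents according to the weights and leave the others idle. By (P1), sizes agree with labels, and only types outside $Q$ have idle agents. By (P2), these types lie in no set $K(j,s)$ of an activity node, which gives (S2).

Now let $\pi_{\tau b}>0$ with $b\in A$. Then $r_\tau(b,s_b)\ge\lambda_\tau\ge0$ by (P3). Consider $c\ne b$. If $r_\tau(c,s_c+1)\le\lambda_\tau$, then (S1) holds for $c$. Otherwise, by (P2), $c$ is adjacent to the unique node labelled $\tau$, and (P3) gives (S1). ∎

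Fix a profile, and introduce variables $y_\tau$ for $\tau\in Q$ and $z_j$ for $j\in[\alpha]$. The *monomial* of a plan has a factor $y_\tau$ for each agent node labelled $\tau\in Q$, and a factor $z_j$ for each activity node labelled $(j,s)$. Let $P$ be the sum of the monomials of all plans, and let $P_\Delta$ be its homogeneous part of degree $\Delta=|Q|+a$. The number of exact plans is the coefficient of $\prod_{\tau\in Q}y_\tau\prod_jz_j^{m_j}$ in $P_\Delta$.

**Lemma 7.** *Given $M\ge2$ and a point with coordinates in $\mathbb Z/M\mathbb Z$, one can evaluate $P_\Delta$ at that point in time polynomial in $|I|$ and $\log M$.*

*Proof.* A *branch* is a rooted tree, labelled, weighted and ordered as in a plan, with an extra weighted edge from its root to a parent with a given label. Its agent nodes must have labels in $Q$. Conditions (P1)–(P3) must hold at all its nodes, taking the extra edge into account; nothing is required at the parent. The monomial of a branch omits the parent. We use three families of generating series.

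- $B_\tau(j,s,w)$, for $1\le w\le s\le n$, counts branches with root $(j,s)$, parent $\tau$ and extra edge of weight $w$.
- $C_\tau(j,s,w)$, for $\tau\in Q$, $s\in[n]$ and $w\in[n_\tau]$, counts branches with root $\tau$, parent $(j,s)$ and extra edge of weight $w$.
- $S_\tau(w,p,p')$, for $0\le w\le n_\tau$, counts sequences of branches with parent $\tau$ whose extra edges have total weight $w$. Every root $(j,s)$ in the sequence must satisfy $r_\tau(j,s)\ge p$ and $r_\tau(j,s+1)\le p'$, and any two roots must satisfy the second inequality of (P3) in both directions.

Here $p$ and $p'$ range over $0$, $\infty$ and the values of $r_\tau$, so there are polynomially many series.

An activity node has at most one child of each type in $Q$ other than the type of its parent. Such a child is compulsory if its type lies in $K(j,s)$. Using a variable $X$ to record weights, we get
$$B_\tau(j,s,w)=\mathbf 1\big(K(j,s)\subseteq Q\big)\,z_j\,\langle X^{s-w}\rangle\prod_{\tau'\in Q\setminus\{\tau\}}\Big(\mathbf 1\big(\tau'\notin K(j,s)\big)+\sum_{v=1}^{n_{\tau'}}X^vC_{\tau'}(j,s,v)\Big).\tag{1}$$
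At an agent node, comparing the children with the parent as in (P3) gives
$$C_\tau(j,s,w)=\mathbf 1\big(r_\tau(j,s)\ge\lambda_\tau\big)\,y_\tau\,S_\tau\big(n_\tau-w,\ \max\{\lambda_\tau,r_\tau(j,s+1)\},\ r_\tau(j,s)\big).\tag{2}$$
Splitting off the first branch of a sequence gives
$$S_\tau(w,p,p')=\mathbf 1(w=0)+\sum_{j,s,v}B_\tau(j,s,v)\,S_\tau\big(w-v,\ \max\{p,r_\tau(j,s+1)\},\ \min\{p',r_\tau(j,s)\}\big),\tag{3}$$
where the sum is over $j\in[\alpha]$, $s\in[n]$ and $1\le v\le\min\{w,s\}$ with $r_\tau(j,s)\ge p$ and $r_\tau(j,s+1)\le p'$. Finally, (P4) gives
$$P=\prod_{\tau\notin Q}\Big(\sum_{w=0}^{n_\tau}S_\tau(w,0,\infty)\Big)\cdot\prod_{\tau\in Q}\big(1+y_\tau S_\tau(n_\tau,\lambda_\tau,\infty)\big)\cdot\sum_{i\ge0}\Big(\sum_{j:\,K(j,0)=\emptyset}z_j\Big)^i.\tag{4}$$

Replace each $y_\tau$ and $z_j$ by its given value times a new variable $\xi$. We compute the coefficients of $\xi^i$ in all series for $i=0,\dots,\Delta$ in turn. Because of the factors $z_j$ and $y_\tau$, equations (1) and (2) need only coefficients of degree less than $i$. Since the series $B_\tau$ have no constant term, (3) needs their coefficients up to degree $i$ and those of $S_\tau$ below degree $i$.

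All products are truncated at degree $n$ in $X$ and degree $\Delta$ in $\xi$, so each step takes polynomial time. The required value is the coefficient of $\xi^\Delta$ in (4). ∎

*Proof of Theorem 5.* For each profile we apply Lemma 2 to $P_\Delta$, with exponent $1$ for each $y_\tau$ and $m_j$ for each $z_j$. The resulting sum equals $\prod_jm_j!$ times the number of exact plans.

An exact plan has $t+a$ nodes and a description of polynomial length. The sum is therefore less than some $M=2^{|I|^{O(1)}}$, and it suffices to compute it modulo $M$. We add its $2^{|Q|}\prod_j(m_j+1)$ terms one at a time, using Lemma 7. By Lemma 6, the answer is yes exactly when some profile gives a nonzero sum.

The space used is polynomial, and the total number of evaluations is
$$\sum_{Q\subseteq T}\ \prod_{\tau\in Q}2|L_\tau|\cdot\prod_j(m_j+1)=\prod_{\tau\in T}(2|L_\tau|+1)\prod_j(m_j+1).\qquad∎$$

**Corollary 8.** *sGASP can be solved in time $O^*(3^t\min\{2^a,(a+1)^\alpha\})$, and GASP in time $O^*((2\ell+1)^t2^a)$.*

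Within the second bound one can also construct a stable assignment. Treat each activity as its own type, and fix the sizes one by one by restricting the labels allowed in a plan. Once all sizes are known, (S1) and (S2) determine which entries of $\pi$ may be positive, and what remains is a flow problem.

## 5 Result 2: Lower Bound for Agent Types

**Theorem 9.** *Let $h$ be moderate. Unless FPT = W[1], GASP instances with $t\le x$ and $\ell<h(x)$ cannot be solved in time $O^*(f(a)h(x)^{o(x)})$, and sGASP cannot be solved in time $O^*(f(a)2^{o(t)})$. Moreover, GASP is W[1]-hard parameterized by $t+a$. All three statements hold even when $\alpha=1$.*

For instance, when $\ell\le t$, the dependence $2^{O(t\log t)}$ in Theorem 5 is optimal. The reduction applies the forward and backward agents of [6] to single digits of a vertex.

*Proof.* Take an instance of PARTITIONED CLIQUE and $q\in\{2,\dots,N\}$, and put $d=\lceil\log_qN\rceil$.

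Call the vertices and edges of $G$ *objects*. A vertex of $V_i$ has *role* $\{i\}$, and an edge between $V_i$ and $V_j$ has role $\{i,j\}$. Put $M=|V(G)|+|E(G)|+2kd$, and give each object $o$ a distinct even number $\sigma(o)$ with $4M\le\sigma(o)<6M$.

We create $\binom{k+1}{2}$ identical activities, as many as there are roles, and guard them all. The other agents are listed below. Their ranks depend only on the size, and every rank not mentioned is $-1$.

- For each role there are $6M$ *fillers*. They give rank $1$ to $\sigma(o)$ for every object $o$ of that role.
- For each $i\in[k]$ and each of the $d$ digit positions, consider two functions $\phi$ on $V_i$: the base-$q$ digit in that position, and $q-1$ minus that digit. For each such $\phi$ there is one *checker*. For every $v\in V_i$ with $\phi(v)>0$, the checker gives rank $\phi(v)$ to the size $\sigma(v)$, and to the sizes $\sigma(e)+1$ for all edges $e$ incident with $v$.

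The construction takes polynomial time. It has $\alpha=1$, $a\le4k^2$, $\ell<q$ and $t\le2kd+\binom{k+1}{2}+2\le4k^2d$. For $q=2$ it is an instance of sGASP.

For the forward direction, let $v_1,\dots,v_k$ be a clique. Give each vertex and edge $o$ of the clique its own activity, of size $\sigma(o)$. A checker $\phi$ of $V_i$ joins the activity of $v_i$ if $\phi(v_i)>0$, and is idle otherwise. Fillers of the appropriate role take the remaining places, and everyone else is idle.

Every participant accepts its activity. A move leads to an odd size $\sigma(o)+1$, which fillers and guards reject. A checker $\phi$ of $V_i$ accepts this size only if $o$ is an edge at $v_i$ and $\phi(v_i)>0$, and then the new rank equals its current rank. The assignment is therefore stable.

For the reverse direction, take a stable assignment. We establish two claims.

- **(C1)** Each activity has size $\sigma(o)$ for some object $o$, and these objects represent every role exactly once.
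- **(C2)** If $v_i$ is the object of role $\{i\}$, then the object of role $\{i,j\}$ is incident with $v_i$.

By Lemma 3, every activity is nonempty and contains no guard, so its size is at least $4M$. There are at most $M$ checkers, so it contains a filler. Its size is thus some $\sigma(o)$, and all its fillers have the role of $o$. Two activities with the same role would need at least $8M$ participants, while at most $7M$ are available. There are as many activities as roles, so (C1) follows.

For (C2), let $e$ be the object of role $\{i,j\}$, and let $v$ be its endpoint in $V_i$. All sizes are even, so a checker $\phi$ of $V_i$ is idle or in the activity of $v_i$. Its rank is therefore at most $\phi(v_i)$. If $\phi(v)>\phi(v_i)$, it would move to the activity of $e$. Hence $\phi(v)\le\phi(v_i)$ for all $2d$ functions $\phi$. This means that $v$ and $v_i$ have the same digits, so $v=v_i$.

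By (C2), $v_1,\dots,v_k$ is a clique. Lemma 4 with $(p_0,p_1,p_2)=(a,t,\ell)$ gives the two running-time bounds. Taking $q=N$ gives $d=1$, and hence W[1]-hardness for $t+a$. ∎

## 6 Result 3: Lower Bound for Activity Types

**Theorem 10.** *Let $h$ be moderate. Unless FPT = W[1], sGASP instances with $\alpha\le x$ and $m<h(x)$ cannot be solved in time $O^*(f(t)h(x)^{o(x)})$. In particular, sGASP cannot be solved in time $O^*(f(t)2^{o(a)})$. Moreover, sGASP is W[1]-hard parameterized by $t+\alpha$.*

The idea is that two agent types can agree on a digit by dividing $q-1$ copies of an activity between them.

*Proof.* Take an instance of PARTITIONED CLIQUE and $q\in\{2,\dots,N\}$. Put $d=\lceil\log_qN\rceil$ and $D=q^d$, so that $N\le D\le N^2$.

We use the grid tiling formulation of the problem (see [2]). For a *cell* $\gamma=(i,j)\in[k]^2$ with $i\ne j$, let $R_\gamma$ be the set of pairs $(u,v)$ such that vertex $u$ of $V_i$ is adjacent to vertex $v$ of $V_j$. For $i=j$, let $R_\gamma=\{(u,u):0\le u<N\}$. A clique exists exactly when we can choose pairs $(u_\gamma,v_\gamma)\in R_\gamma$ with $u_\gamma$ constant along rows and $v_\gamma$ constant along columns.

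Each cell has four *ports* $0,1,2,3$. One *link* joins port $0$ of $(i,j)$ to port $1$ of $(i,j+1)$. Another joins port $2$ of $(i,j)$ to port $3$ of $(i+1,j)$. Indices are taken modulo $k$. Define
$$\operatorname{code}(u,v)=u+(D-1-u)D+vD^2+(D-1-v)D^3<D^4 .$$

Each cell is an agent type with $3D^4$ agents. The activities and approvals are as follows.

- For each link and each $p\in\{0,\dots,d-1\}$, there is an activity type with $q-1$ copies. A cell attached to the link at port $\delta$ approves these activities at size $3q^pD^\delta$ only.
- Each cell $\gamma$ has a *selector* activity. The cell approves it at the sizes $3(D^4-\operatorname{code}(u,v))$ for $(u,v)\in R_\gamma$.
- All of the above activities are guarded.
- As in [6], there is one more activity $b^*$ and one more agent, the *host*. The host approves only $(b^*,1)$ and $(b^*,3)$. Every cell approves $(b^*,2)$.

The instance has polynomial size, with $t\le k^2+3$, $\alpha\le2k^2d+k^2+1\le4k^2d$ and $m<q$.

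For the forward direction, take consistent pairs $(u_\gamma,v_\gamma)$. On a link joining port $0$ of $\gamma$ to port $1$ of $\gamma'$, let $\gamma$ fill as many copies of the $p$-th activity type as the $p$-th base-$q$ digit of $u_\gamma=u_{\gamma'}$. Let $\gamma'$ fill the other copies. Treat ports $2$ and $3$ in the same way, using $v_\gamma$.

Cell $\gamma$ then uses exactly $3\operatorname{code}(u_\gamma,v_\gamma)$ agents on links, and its other agents fill its selector. The host is alone in $b^*$, and the guards are idle. Every agent except the guards has an approved outcome, so the assignment is stable by Lemma 3.

For the reverse direction, take a stable assignment. We establish two claims.

- **(C1)** Every cell agent is in a link activity or a selector.
- **(C2)** Every selector is nonempty, and every link activity is filled by exactly one of its two cells.

The size of $b^*$ is at most $2$, since only the host approves a larger size. If it were $0$ or $2$, the host would be idle and would join. So the host is alone in $b^*$, and any idle cell agent would join it. This proves (C1). Claim (C2) follows from Lemma 3, because the two cells of a link approve different sizes.

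For port $\delta$ of cell $\gamma$, let $w_{\gamma,\delta}=\sum_p\nu_pq^p$, where $\nu_p$ is the number of copies of the $p$-th activity type of that link filled by $\gamma$. Then $0\le w_{\gamma,\delta}<D$. By (C2), the two values on each link sum to $D-1$.

The selector of $\gamma$ has size $3(D^4-\operatorname{code}(u_\gamma,v_\gamma))$ for some $(u_\gamma,v_\gamma)\in R_\gamma$. Counting the agents of $\gamma$ using (C1) gives
$$\sum_{\delta=0}^3w_{\gamma,\delta}D^\delta=\operatorname{code}(u_\gamma,v_\gamma).$$
Base-$D$ expansions are unique, so the four values $w_{\gamma,\delta}$ are $u_\gamma$, $D-1-u_\gamma$, $v_\gamma$ and $D-1-v_\gamma$. The equations on the links now say that $u_\gamma$ is constant along rows and $v_\gamma$ along columns. Hence $G$ has a clique.

Lemma 4 with $(p_0,p_1,p_2)=(t,\alpha,m)$ gives the first statement. The case $h\equiv2$ gives the second, since then $a=\alpha$. Taking $q=N$ gives the third. ∎

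## 7 Result 4: The Hypothesis Is Necessary

**Theorem 11.** *For every moderate $h$, the following are equivalent.*

1. *FPT = W[1].*
2. *GASP instances with $t\le x$ and $\ell<h(x)$ can be solved in time $O^*(f(a)h(x)^{o(x)})$ for some $f$.*
3. *sGASP instances with $\alpha\le x$ and $m<h(x)$ can be solved in time $O^*(f(t)h(x)^{o(x)})$ for some $f$.*

*Moreover, GASP parameterized by $t+a$ and sGASP parameterized by $t+\alpha$ are W[1]-complete.*

A *table system* is a constraint satisfaction instance in which each constraint explicitly lists its allowed tuples. A system with $\kappa$ constraints reduces to PARTITIONED CLIQUE with $\kappa$ parts: the vertices are the listed tuples, and two tuples are adjacent if they agree on their common variables. We express sums of many variables by chains of ternary constraints on partial sums.

**Lemma 12.** *For every $\beta\ge1$, a GASP instance is equivalent to a disjunction of at most $(t+1)^a$ table systems. Each has $(a+\beta)^{O(1)}$ constraints and can be built in time $O^*(2^{O(\lceil t/\beta\rceil)})$.*

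*Proof.* The support of an acyclic assignment has at most $t+a$ edges, and every agent type has degree at least $1$. So at most $a$ types have larger degree. Branch over the set $T'$ of these types.

Make each type in $T'$ a block by itself. Split the other types into at most $\beta$ blocks of size at most $\lceil t/\beta\rceil$. For each block $U$ and each $b\in A\cup\{\bot\}$, introduce a variable for the vector $(\pi_{\tau b})_{\tau\in U}$. Its entries lie in $\{0,\dots,n_\tau\}$ if $\tau\in T'$, and in $\{0,n_\tau\}$ otherwise. Introduce also a variable for each size $s_b$.

Row and column sums are expressed by partial sums. For the types in $U$ and a pair $b,c$, conditions (S1) and (S2) involve only the variable for $(U,b)$ and the sizes of $b$ and $c$. All constraints have arity at most $3$, and all domains have size at most $\max\{n+1,2^{\lceil t/\beta\rceil}\}$.

Every solution is a stable assignment. By Lemma 1, every yes-instance has a solution in some branch. ∎

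**Lemma 13.** *Let the activity types of an sGASP instance be split into at most $\beta$ blocks $U$, each with $\prod_{j\in U}(m_j+1)\le R$. Then the instance is equivalent to a disjunction of at most $2^t(\alpha+1)^t$ table systems. Each has $(t+\beta)^{O(1)}$ constraints and can be built in time $O^*(R^{O(1)})$.*

*Proof.* Branch over $Q\subseteq T$. Call a size $s\ge0$ *safe* for activity type $j$ if no type outside $Q$ approves $(j,s+1)$. An assignment is stable exactly when, for some $Q$, the types in $Q$ have no idle agents and every activity has a safe size that all its participants approve.

Call an activity *shared* if it has participants of at least two types. In an acyclic assignment at most $t$ activities are shared. Indeed, delete $\bot$ from the support and root the nontrivial components at agent types; then each shared activity has an agent type as a child.

Branch over the multiset of types of the shared activities, and set aside corresponding activities. For each such $b$, introduce variables $s_b$ and $\pi_{\tau b}$ for $\tau\in T$. Require that $s_b=\sum_\tau\pi_{\tau b}$, that $s_b$ is safe, and that $\tau$ approves $(b,s_b)$ whenever $\pi_{\tau b}>0$.

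Each remaining activity is empty or is used by a single type. For each block $U$, introduce the following variables.

- One variable records how many remaining activities of each type $j\in U$ are empty. A positive count is allowed only if size $0$ is safe for $j$.
- For each $\tau\in T$, one variable $((\nu_j)_{j\in U},w)$ records how many remaining activities of each type are used by $\tau$, and their total size $w\le n$. A value is allowed if $w$ is a sum containing, for each $j$, exactly $\nu_j$ terms that are safe for $j$ and approved by $\tau$ at $j$. Terms may repeat. The usual SUBSET SUM dynamic program tests this in polynomial time.

Finally, require that the counts in each block add up to the numbers of remaining activities. Require also that the total number of assigned agents of type $\tau$ equals $n_\tau$ if $\tau\in Q$, and is at most $n_\tau$ otherwise.

All domains have size at most $R(n+1)$, and all constraints have arity at most $3$. Solutions give stable assignments, and by Lemma 1 every yes-instance has a solution in some branch. ∎

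*Proof of Theorem 11.* Statements 2 and 3 each imply statement 1, by Theorems 9 and 10.

Assume FPT = W[1]. Then table systems are fixed-parameter tractable in the number of constraints. Let $1\le\beta\le x$. Apply Lemma 12 to the instances in statement 2. Apply Lemma 13 to those in statement 3, with at most $\lceil x/\beta\rceil$ activity types per block. Writing $p=a$ in the first case and $p=t$ in the second, we obtain running time
$$O^*\big(2^p(x+1)^p\,F(p+\beta)\,h(x)^{O(x/\beta)}\big)$$
for a computable nondecreasing function $F$.

Choose $\beta=\beta(x)$ to be the largest number such that $F(2),F(4),\dots,F(2\beta)$ can all be computed and written in unary within $x$ steps, or $1$ if there is none. This function is nondecreasing, unbounded and computable in time polynomial in $x$. It satisfies $F(2\beta)\le x+F(2)$. Since
$$F(p+\beta)\le F(2p)+F(2\beta)\qquad\text{and}\qquad(x+1)^p\le2^{p^2+\log_2^2(x+1)},$$
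the running time is $O^*(f(p)h(x)^{o(x)})$ for a computable $f$. This proves statements 2 and 3.

For membership in W[1], apply Lemma 12 with $\beta=t$, and Lemma 13 with one block for each activity type. Each gives a number of clique instances bounded in terms of the parameter, with clique sizes also bounded in terms of the parameter. Equalize the clique sizes by adding universal vertices, and take the disjoint union. Hardness was shown in Theorems 9 and 10. ∎

## 8 Conclusion

For the parameters $t,\ell,\alpha,m$, GASP admits running time $2^{O(t\log(\ell+1)+\alpha\log(m+1))}\cdot|I|^{O(1)}$. Each term in the exponent is needed exactly when FPT ≠ W[1]. Counting activity types in place of activities makes sGASP W[1]-complete. For a fixed number of activity types, sGASP is fixed-parameter tractable in $t$, while GASP is already W[1]-hard with one activity type.

Two questions remain open. First, our lower bounds determine the exponents only up to constant factors, and we do not claim that the bases in $3^t2^a$ are optimal. Second, Theorem 11 treats the two exponents separately. An $O^*(2^{o(t+a)})$ algorithm for sGASP would imply FPT = W[1], but we do not know whether FPT = W[1] would give such an algorithm.

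## References

1. K. Abrahamson, R. Downey, M. Fellows. Fixed-parameter tractability and completeness IV: On completeness for W[P] and PSPACE analogues. *Annals of Pure and Applied Logic* 73, 1995.
2. M. Cygan, F. Fomin, Ł. Kowalik, D. Lokshtanov, D. Marx, M. Pilipczuk, M. Pilipczuk, S. Saurabh. *Parameterized Algorithms*. Springer, 2015.
3. A. Darmann, E. Elkind, S. Kurz, J. Lang, J. Schauer, G. Woeginger. Group activity selection problem. WINE 2012; arXiv:1401.8151.
4. E. Eiben, R. Ganian, S. Ordyniak. A structural approach to activity selection. IJCAI 2018.
5. R. Ganian, T. Hamm, D. Knop, Š. Schierreich, O. Suchý. Hedonic diversity games: A complexity picture with more than two colors. AAAI 2022; arXiv:2202.09210.
6. R. Ganian, S. Ordyniak, C. S. Rahul. Group activity selection with few agent types. arXiv:1808.06954, 2018 (the version cited here). Journal version: *Algorithmica* 85, 1111–1155, 2023.
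7. G. Gutin, E. J. Kim, A. Soleimanfallah, S. Szeider, A. Yeo. Parameterized complexity results for general factors in bipartite graphs with an application to constraint programming. arXiv:1106.3527.
8. A. Igarashi, R. Bredereck, E. Elkind. On parameterized complexity of group activity selection problems on social networks. arXiv:1703.01121.
9. T. Koana, S. Kumabe, J. Nederlof. Subexponential-time algorithms for $k$-Set Cover and Hamiltonicity via containers. arXiv:2612.05927.
10. M. Kundu, F. Panolan, S. Saurabh, J. Xue, M. Zehavi. After ETH: Foundations of subexponential parameterized algorithms. arXiv:2612.03668.
11. H. Molter. Running-time lower bounds under FPT ≠ W[1]. arXiv:2611.26080.
12. J. Nederlof. Fast polynomial-space algorithms using inclusion-exclusion. *Algorithmica* 65, 2013.
13. OpenAI. The Exponential Time Hypothesis is false. Preprint, October 2026.
14. On problems exactly as hard as FPT = W[1]. arXiv:2612.10657.
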